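\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\bv}{\bar v}
\newcommand{\bff}{\bar f}
\newcommand{\ba}{\bar\alpha}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Global solutions with far-field vacuum]{Global well-posedness of the 3-D compressible Navier--Stokes equations with density-dependent viscosities and far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

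\begin{abstract}
We construct unique global strong solutions with far-field vacuum for the three-dimensional isentropic compressible Navier--Stokes equations with viscosities $\alpha\rho^\delta$ and $\beta\rho^\delta$, for every $0<\delta<1$ and all sufficiently large adiabatic exponents $\gamma$. In the whole space no symmetry is assumed, and $(\alpha,\beta)$ is any physically admissible pair. The energy is finite, the initial velocity may be arbitrarily large, and the initial density is a small multiple of a general algebraically decaying profile. The result also holds for centrally symmetric flows outside a centrally symmetric obstacle with Navier-slip boundary conditions, if the boundary matrix is small or the bulk viscosity is large. We determine the large-time behavior as well: $\rho^{\delta-\gamma}$ grows linearly along every particle path, at an explicit rate and up to a small uniform relative error.
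\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

The density $\rho$ and velocity $u$ of a viscous isentropic gas in $\Omega\subset\R^3$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla(A\rho^\gamma)
=\dv\big[\rho^\delta\big(\alpha(\nabla u+(\nabla u)^T)+\beta\dv u\,\mathbb I_3\big)\big].
\end{cases}
\end{equation}
Throughout the paper
\[
A>0,\qquad\gamma>1,\qquad0<\delta<1,\qquad\alpha>0,\qquad2\alpha+3\beta\ge0.
\]
Power-law viscosities appear when the Chapman--Enskog transport coefficients are specialized to isentropic flow \cite{LXY}. With vacuum at infinity, \eqref{ns} is known to be solvable for a short time, both in $\R^3$ \cite{XZ} and in exterior domains \cite{LZ,LLY}. We ask whether such solutions can exist for all time without spherical symmetry.

\medskip
\noindent{\bf Problem Setting}:

We prescribe
\begin{equation}\label{ic}
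(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad(\rho,u)(t,x)\to(0,0)\quad\text{as }|x|\to\infty,
\end{equation}
and treat two cases together.
\begin{itemize}
\item[(C)] The Cauchy problem, $\Omega=\R^3$.
\item[(E)] The exterior problem. Here $\Omega=\R^3\setminus\bar U$ is connected and simply connected, $U$ is a bounded smooth domain, and
\begin{equation}\label{bc}
u\cdot n=0,\qquad\curl u\times n=-(K(x)u)_{\tan}\qquad\text{on }\partial\Omega.
\end{equation}
The vector $n$ is the outer unit normal of $\Omega$, and $K$ is a smooth, symmetric, positive semi-definite matrix. We assume that $U=-U$, that $K$ and $\rho_0$ are even, and that $u_0$ is odd.
\end{itemize}
We put $k=\|K\|_{C^2(\partial\Omega)}$. In case (C), $k=0$ and all boundary terms and parity conditions are to be ignored. We write $\jx=(1+|x|^2)^{1/2}$, $\jt=1+t$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Further, $D^1=\{\phi\in L^6:\nabla\phi\in L^2\}$ and $D^l=\{\phi:\nabla^l\phi\in L^2\}$ for $l\ge2$.

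\medskip
\noindent{\bf Background}:

For constant viscosities, global smooth solutions near a positive equilibrium go back to Matsumura--Nishida \cite{MN}. Vacuum was admitted, for small energy, by Huang--Li--Xin \cite{HLX} in $\R^3$ and by Cai--Li--L\"u \cite{CLL} in exterior domains. For degenerate viscosities that satisfy the Bresch--Desjardins relation \cite{BD}, which here reads $\beta=2\alpha(\delta-1)$, global weak solutions were constructed in \cite{LX,VY,BVY}.

For $0<\delta<1$ and far-field vacuum, Xin--Zhu \cite{XZ} obtained local regular solutions in $\R^3$. Liu--Zhong \cite{LZ}, whose paper is our starting point, did so in exterior domains under Navier-slip conditions. Li--L\"u--Yuan \cite{LLY} then obtained local strong solutions for a wider range of $(\gamma,\delta)$, together with a blow-up criterion.

The global strong solutions that we know of in this regime are one-dimensional \cite{CLZ} or spherically symmetric. In particular, Chen--Zhang--Zhu \cite{CZZ} treat large radial data in $\R^3$ under the Bresch--Desjardins relation, for $7-2\sqrt{10}<\delta<1$ and $1<\gamma<6\delta-3$. See \cite{HMZ,HL,Zh} for related radial results.

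Without symmetry, Xin--Zhu \cite{XZadv} proved global existence for $\delta>1$, small density and an expanding initial velocity, which does not decay at infinity. Huang--Li--Zhang \cite{HLZ} proved it for densities comparable to a large positive constant. Neither result covers $0<\delta<1$ with \eqref{ic}. Some restriction on the data is to be expected, since smooth solutions with positive density can implode for small $\delta$ \cite{CLiuZ}.

\medskip
\noindent{\bf Key Difficulties and Strategies}:

(i) There is no equilibrium to perturb. The density tends to zero, so $\int_0^\infty\|\nabla u\|_\infty dt=\infty$, and yet the viscosity coefficient has to stay regular. We divide the momentum equation by $\rho^\delta$, as in \cite{LLY}, where this step is credited to Li and Li. At low density the leading balance is
\[
(2\alpha+\beta)\dv u\approx\tfrac{A\gamma}{\gamma-\delta}\rho^{\gamma-\delta}.
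\]
The difference of the two sides is a version of the effective viscous flux of Hoff \cite{Hoff} and Lions \cite{Lions}. The balance makes $\rho^{\delta-\gamma}$ grow linearly along particle paths. If $\rho_0^{\delta-\gamma}\sim|x|^m$, a core of radius $t^{1/m}$ forms. In the core $\nabla\log\rho$ is damped at the rate $1/t$ and stretched at the rate $O(1/(\gamma t))$. This comparison is the reason for taking $\gamma$ large.

(ii) The estimate of $\|\nabla u\|_\infty$ is critical and tolerates no logarithmic loss. We measure $\nabla\log\rho$ and $\nabla^2u$ in the Lorentz space $L^{3,1}$, on dyadic shells that expand with the core. Decay from shell to shell shows that a particle undergoes only a bounded deformation before the core reaches it.

(iii) Inertia is not negligible initially or at large distances. Time-weighted energy estimates show that its contribution to the shell norms is integrable in time. It may still move the core by much more than its radius, so in case (C) the shells follow a particle. In case (E) the symmetry keeps the core centered at the obstacle.

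\medskip
\noindent{\bf Main Results}:

\begin{defn}\label{def}
A pair $(\rho,u)$ is a \emph{strong solution} on $[0,T]$ if $\rho$ is positive and continuous, \eqref{ns} holds almost everywhere, \eqref{ic} and \eqref{bc} hold, and
\begin{gather*}
\nabla\rho^{\frac{\delta-1}2}\in L^\infty(0,T;L^6),\qquad
u\in L^\infty(0,T;D^1\cap D^2)\cap L^2(0,T;D^3),\\
\rho^{\frac{1-\delta}2}u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;D^1).
\end{gather*}
\end{defn}

This class contains the local solutions of \cite{XZ,LZ,LLY}.

\begin{thm}\label{main}
Let $\Omega$ be as in {\rm(C)} or {\rm(E)}, and fix $m\ge3$, $M\ge1$ and $0<\varepsilon\le\frac12$. There is $\kappa_*=\kappa_*(\Omega,m,M,\varepsilon)>0$ such that, whenever
\begin{equation}\label{Kcond}
\frac{\alpha}{2\alpha+\beta}\,k(1+k)^2\le\kappa_*,
\end{equation}
there exist $\gamma_*>1$ and $\eta_*>0$, depending only on $\Omega,K,\beta/\alpha,m,M,\varepsilon$, with the following property.

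Let $A>0$, $0<\delta<1$ and $\gamma\ge\gamma_*$. Let $\rho_0=\varrho\,w_0^{-1/(\gamma-\delta)}$, where $\varrho>0$ is a constant and $w_0\in C^2(\bar\Omega)$ satisfies
\begin{equation}\label{w0}
w_0\ge M^{-1}\jx^m,\qquad|\nabla^lw_0|\le M\jx^{m-l}\quad(l=0,1,2).
\end{equation}
Let $u_0$ satisfy \eqref{bc}, and assume that
\begin{equation}\label{Re}
\frac{\varrho^{1-\delta}}{2\alpha+\beta}\Big(\gamma\|\jx u_0\|_{H^3}+(A\gamma\varrho^{\gamma-1})^{1/2}\Big)\le\eta_*.
\end{equation}
Then for every $T>0$ the problem \eqref{ns}--\eqref{bc} has exactly one strong solution on $[0,T]$, and
\begin{equation}\label{reg}
\begin{gathered}
\nabla\rho^{\delta-1}\in L^\infty(0,T;D^1),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^3),\\
u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gathered}
\end{equation}
Moreover, let $X(t,y)$ be the flow of $u$ and $t_0=(2\alpha+\beta)\varrho^{\delta-\gamma}/(A\gamma)$. Then
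\begin{gather}
\left|\frac{\rho^{\delta-\gamma}(t,X(t,y))}{\rho_0^{\delta-\gamma}(y)+\frac{A\gamma}{2\alpha+\beta}\,t}-1\right|\le\varepsilon\qquad(t\ge0,\ y\in\Omega),\label{law}\\
\|\nabla u(t)\|_\infty\le\frac C{\gamma(t_0+t)}+\mathfrak b(t)\quad\text{a.e.},\qquad\int_0^\infty\mathfrak b\,dt\le1,\label{strain}
\end{gather}
where $C$ depends on the same quantities as $\gamma_*$. Finally, $\|\nabla u(t)\|_2=O(t^{-7/16})$.
\end{thm}

\begin{rmk}
(i) Condition \eqref{Re} says that a Reynolds number is small. It holds for any given $u_0$ with $\jx u_0\in H^3$ once $\varrho$ is small. The profile need not be close to a radial one. For example, $w_0=\jx^mh(x/\jx)$ is allowed for any smooth positive $h$ on the closed unit ball. The energy is finite, since $m\gamma/(\gamma-\delta)>3$.

(ii) Condition \eqref{Kcond} is void in case (C). In case (E) it holds for $K=0$, for small $K$, and for any given $K$ if $\beta/\alpha$ is large. The Bresch--Desjardins relation is not used.

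(iii) By \eqref{law}, $\|\rho(t)\|_\infty$ is comparable to $\varrho(1+t/t_0)^{-1/(\gamma-\delta)}$. So the rate $1/t$ in \eqref{strain} cannot be replaced by an integrable one.
\end{rmk}

\begin{rmk}
Suppose also that \eqref{w0} holds for $l=3$, that $w_0$ is constant near $\partial\Omega$, and that $u_0\in C_c^\infty(\Omega)$. Then the data belong to the classes of \cite{XZ,LZ}. By uniqueness, the regular solutions of those papers continue for all time as strong solutions. We do not discuss the propagation of their additional derivative.
\end{rmk}

\begin{rmk}
The theorem has three limitations. First, $\gamma_*$ is large and not explicit, so values such as $\gamma=5/3$ are not covered. Second, the exterior result needs central symmetry and \eqref{Kcond}. Third, the total mass is infinite. For $\delta\le5/6$ the last point is unavoidable in the classes of \cite{XZ,LZ}: by Morrey's inequality, $\nabla\rho_0^{\delta-1}\in L^6$ forces $\rho_0\ge C^{-1}\jx^{-1/(2-2\delta)}$.
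\end{rmk}

\noindent{\bf Structure of the Paper}:

Section \ref{s2} contains weighted Hardy inequalities and shell estimates for the Lam\'e system. Section \ref{s3} proves Theorem \ref{main}. We rescale the equations in \S\ref{s31} and linearize them in \S\ref{s32}. Estimates independent of time are derived in \S\ref{s33}. The nonlinear solution is constructed in \S\ref{s34}, its uniqueness is shown in \S\ref{s35}, and the proof is completed in \S\ref{s36}.

\section{Preliminaries}\label{s2}

Let $\ba=\alpha/(2\alpha+\beta)\in(0,\frac34]$ and
\[
Q(v)=\ba(\nabla v+(\nabla v)^T)+(1-2\ba)\dv v\,\mathbb I_3,\qquad
Lv=-\dv Q(v)=-\nabla\dv v+\ba\curl\curl v.
\]
On $V=\{z\in D^1:z\cdot n=0\text{ on }\partial\Omega\}$ define
\[
\B(v,z)=\int_\Omega(\dv v\dv z+\ba\curl v\cdot\curl z)+\ba\int_{\partial\Omega}Kv\cdot z.
\]
We say that $v\in V$ \emph{solves} $Lv=F$ if $\B(v,z)=\int F\cdot z$ for all $z\in V$ with bounded support. This is the weak form of the Lam\'e system under \eqref{bc}.

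Fix $R_0\ge2$ with $\bar U\subset B_{R_0/4}$, and put $D=\Omega\cap B_{R_0}$. Given a radius $R\ge R_0$ and a center $c\in\R^3$, with $c=0$ in case (E), we define the shells
\[
S_0=\{x\in\Omega:|x-c|<R\},\qquad S_j=\{2^{j-1}R\le|x-c|<2^jR\}\quad(j\ge1),
\]
and the scale-invariant norms
\[
[F]_j=\|F\|_{L^{3,1}(S_j)},\qquad\{\phi\}_j=\|\phi\|_{L^\infty(S_j)}+[\nabla\phi]_j.
\]
No constant in this section depends on $R$, $c$ or $j$.

We use the following facts about Lorentz spaces \cite{BL,Stein}. The space $L^{3,1}$ is normed, embeds in $L^3$, and pairs with $L^{3/2,\infty}$. One has $\|F\|_{L^{3,1}}\le C\|F\|_2^{1/2}\|F\|_6^{1/2}$. A linear operator that is bounded on $L^2$ and $L^4$ is bounded on $L^{3,1}$. On a bounded smooth domain, $\|\phi\|_\infty\le C(\|\nabla\phi\|_{L^{3,1}}+\|\phi\|_2)$.

For $0\le s\le\frac12$ we write $\|F\|_*=\|\jx^sF\|_2$, $\psi=\jx^{2s}$ and $V_*=\{z\in V:\|\nabla z\|_*<\infty\}$.

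\begin{lem}\label{hardy}
For $\phi\in D^1$, and with $C$ depending only on $\Omega$,
\begin{gather}
\|\jx^{-1}\phi\|_*+\|\jx^s\phi\|_6\le C\|\nabla\phi\|_*,\label{H1}\\
\|B\phi\|_*\le C\sup_j[B]_j\,\|\nabla\phi\|_*.\label{H2}
\end{gather}
\end{lem}

\begin{proof}
Hardy's inequality $\||x|^{s-1}\phi\|_{L^2(|x|>R_0)}\le2\||x|^s\nabla\phi\|_{L^2(|x|>R_0)}$ and Sobolev's inequality give \eqref{H1}. Put $\Phi=\jx^s\phi$, so that $\|\nabla\Phi\|_2\le C\|\nabla\phi\|_*$. For $j\ge1$, scaling gives
\[
\|\Phi\|_{L^6(S_j)}^2\le C\int_{S_j}\big(|\nabla\Phi|^2+|x-c|^{-2}|\Phi|^2\big).
\]
Hence $\sum_{j\ge0}\|\Phi\|_{L^6(S_j)}^2\le C\|\nabla\Phi\|_2^2$. H\"older's inequality on each shell now yields \eqref{H2}.
\end{proof}

The next lemma records known elliptic results. Part (i) is due to von Wahl \cite{vW} and uses that $\Omega$ has first Betti number zero. For part (ii) see \cite{ADN} and \cite[Section 2]{LLY}. The two displayed bounds follow by summing the local estimates over unit balls.

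\begin{lem}\label{known}
{\rm(i)} For $z\in V$ one has $\|\nabla z\|_2\le C(\Omega)(\|\dv z\|_2+\|\curl z\|_2)$.

{\rm(ii)} Solutions $v\in V$ of $Lv=F$ satisfy the local $W^{2,p}$ and $H^3$ estimates up to the boundary. In particular,
\begin{gather}
\|\nabla^2v\|_2\le C(\|F\|_2+\|\nabla v\|_2),\label{H2est}\\
\|\nabla^2v\|_*+\|\nabla^3v\|_*\le C(\|F\|_*+\|\nabla F\|_*+\|\nabla v\|_*).\label{H3est}
\end{gather}
\end{lem}

\begin{lem}\label{coer}
There are $s\in(0,\frac1{32}]$ and $c_1>0$, depending only on $\Omega$ and $\ba$, such that
\[
\B(z,\psi z)\ge c_1\|\nabla z\|_*^2,\qquad|\B(z,\psi z')|\le C\|\nabla z\|_*\|\nabla z'\|_*\qquad(z,z'\in V_*).
\]
\end{lem}

\begin{proof}
Let $\varphi=\jx^s$. For $P=\dv$ or $P=\curl$ we have $Pz\cdot P(\varphi^2z)=|P(\varphi z)|^2-|[P,\varphi]z|^2$. By \eqref{H1}, $\||\nabla\varphi|\,z\|_2\le Cs\|\nabla z\|_*$. Since $K\ge0$, Lemma \ref{known}(i) applied to $\varphi z$ gives the lower bound for small $s$. The upper bound follows from \eqref{H1} and the trace theorem.
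\end{proof}

This value of $s$ is fixed from now on.

\begin{lem}\label{shell}
Let $N=\sum_i[F]_i<\infty$ and let $v\in V$ solve $Lv=F$. In case {\rm(E)} assume that $v$ and $F$ are odd. Then, with $C=C(\Omega,\ba,K)$,
\begin{equation}\label{conv}
\{\nabla v\}_j\le C\sum_{i\ge0}\min(1,4^{i-j})[F]_i.
\end{equation}
In case {\rm(E)} we also have $\|v\|_{H^2(D)}\le CN$.
\end{lem}

\begin{proof}
{\bf Step 1.} Let $\mathcal E$ be the fundamental matrix of $L$, which is even and homogeneous of degree $-1$. Extend $F$ by zero and put
\[
v_1(x)=\int_{\R^3}\big(\mathcal E(x-x')-\mathcal E(-x')\big)F(x')\,dx'.
\]
Then $Lv_1=F$, $v_1(0)=0$ and $\nabla v_1=\nabla\mathcal E*F$. Split $F=\sum_iF1_{S_i}$. Each piece contributes at most $C[F]_i$ to $\{\nabla v_1\}_j$. Indeed, $|x|^{-2}\in L^{3/2,\infty}$, and Calder\'on--Zygmund operators are bounded on $L^{3,1}$.

If $i<j-1$, then $|\nabla^l\mathcal E(x-x')|\le C(2^jR)^{-1-l}$ for $x\in S_j$ and $x'\in S_i$. Also $\|F\|_{L^1(S_i)}\le C(2^iR)^2[F]_i$. The contribution is then at most $C4^{i-j}[F]_i$. So $v_1$ satisfies \eqref{conv}, and $\nabla v_1$ is bounded and tends to zero at infinity.

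In case (C) the entries of $\nabla(v-v_1)$ are tempered and biharmonic, hence polynomials. Since $\nabla v\in L^2$, they vanish. This settles case (C).

{\bf Step 2.} In case (E), $v_1$ is odd and $|v_1|\le CN$ on $D$. Let $\chi$ be a smooth radial function with $\chi=0$ on $B_{R_0/4}$ and $\chi=1$ outside $B_{R_0/2}$. The odd field $v_2=v-\chi v_1$ satisfies \eqref{bc} and
\[
Lv_2=F_2:=(1-\chi)F-[L,\chi]v_1,\qquad\|F_2\|_{L^{3,1}}\le CN.
\]
Both $F_2$ and $F_3=L(\chi v_2)$ vanish outside $B_{R_0/2}$. As in Step 1, $\chi v_2-\mathcal E*F_3$ is constant. It is odd, so it is zero. Hence $v_2\in V$, and Lemma \ref{known}(i) gives $\|\nabla v_2\|_2\le CN$.

By Lemma \ref{known}(ii), the solution operator $F_2\mapsto v_2$ is bounded from $L^p(D)$ to $W^{2,p}(D)$ for $p=2,4$. By interpolation, $\|\nabla^2v_2\|_{L^{3,1}(D)}+\|\nabla v_2\|_{L^\infty(D)}\le CN$. For $|x|\ge R_0$ the formula $v_2=\mathcal E*F_3$ gives $|\nabla^lv_2|\le CN|x|^{-1-l}$. Thus $\{\nabla v_2\}_j\le C4^{-j}N$, and both claims follow.
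\end{proof}

The last lemma bounds the effective flux created by the boundary. Its constant does not depend on $\ba$ or $K$.

\begin{lem}\label{flux}
Let $g\in L^2$ be even in case {\rm(E)}, and let $N=\sum_i[\nabla g]_i<\infty$. Let $v_g\in V$ be the solution of $Lv_g=-\nabla g$ given by the Lax--Milgram theorem. Then
\[
\{\dv v_g-g\}_j\le C(\Omega)\,\ba\,k(1+k)^2\,4^{-j}N.
\]
\end{lem}

\begin{proof}
Let $v_P\in V$ be the gradient field with $\dv v_P=g$. It is the gradient of the Newtonian potential of $g$ plus that of a decaying harmonic Neumann correction. It solves $Lv_P=-\nabla g$ for $K=0$ and every $\ba$. This proves the lemma in case (C).

In case (E), all constants below depend only on $\Omega$. By uniqueness $v_P$ and $v_g$ are odd. Lemma \ref{shell} with $K=0$ and $\ba=\frac12$ gives $\|v_P\|_{H^2(D)}\le CN$. Put $v'=v_g-v_P$, $f'=\dv v'=\dv v_g-g$ and $\omega=\curl v'$. Then $\B(v',z)=-\ba\int_{\partial\Omega}Kv_P\cdot z$. Taking $z=v'$ and using $K\ge0$, we get
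\[
\|f'\|_2^2+\ba\|\omega\|_2^2\le\frac\ba4\int_{\partial\Omega}Kv_P\cdot v_P.
\]
As $\ba\le1$, it follows that $\|\nabla v'\|_2+\|v_g\|_{H^{1/2}(\partial\Omega)}\le C(1+k)^{1/2}N$.

In strong form, $\nabla f'=\ba\curl\omega$ in $\Omega$ and $n\times\omega=(Kv_g)_{\tan}$ on $\partial\Omega$. So $f'\in L^2$ is harmonic, with $\partial_nf'=-\ba\dv_{\partial\Omega}(Kv_g)_{\tan}$. The estimates for the exterior Neumann problem give
\begin{equation}\label{neu}
\|f'\|_{H^l(D)}\le C\ba k\|v_g\|_{H^{l-1/2}(\partial\Omega)},\qquad l=1,2.
\end{equation}
The case $l=1$ bounds $\|f'\|_{H^1(D)}$ and $\|\curl\omega\|_{L^2(D)}$ by $C(1+k)^2N$. The same bound holds for $\|n\times\omega\|_{H^{1/2}(\partial\Omega)}$.

We now apply the div--curl estimates of \cite{XX} near $\partial\Omega$. They bound the $H^l$ norm of a field by the $H^{l-1}$ norms of its divergence and curl, its $L^2$ norm, and the $H^{l-1/2}$ norm of its normal or tangential trace. Applied first to $\omega$ and then to $v'$, they give $\|v_g\|_{H^{3/2}(\partial\Omega)}\le C(1+k)^2N$. By \eqref{neu} with $l=2$,
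\[
\|f'\|_{H^2(D)}\le C\ba k(1+k)^2N.
\]
Finally, a harmonic function in $L^2(\Omega)$ has no $|x|^{-1}$ term. Therefore $|f'|+|x||\nabla f'|\le C|x|^{-2}\|f'\|_{L^2(D)}$ for $|x|\ge R_0$, and the lemma follows.
\end{proof}

\section{Global Existence of Strong Solutions}\label{s3}

\subsection{Reformulation}\label{s31}

Put
\[
q=\frac1{\gamma-\delta},\qquad\bar\nu=(2\alpha+\beta)\varrho^{\delta-1},\qquad
\Theta=\bar\nu t_0=\frac{(2\alpha+\beta)^2}{A\gamma}\varrho^{2\delta-1-\gamma},
\]
and define $W$ and $v$ by
\begin{equation}\label{change}
\rho(t,x)=\varrho\big(W(\bar\nu t,x)/\Theta\big)^{-q},\qquad u(t,x)=q\bar\nu\,v(\bar\nu t,x).
\end{equation}
To any positive function $W$ we associate
\begin{equation}\label{gZa}
g=1/W,\qquad Z=\nabla\log W,\qquad a=(W/\Theta)^{-(1-\delta)q}.
\end{equation}
After division of the momentum equation by $q\bar\nu(2\alpha+\beta)\rho^\delta$, the problem becomes
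\begin{equation}\label{ref}
\begin{cases}
W_t+qv\cdot\nabla W=W\dv v,\\
a(v_t+qv\cdot\nabla v)+Lv+\nabla g=-\delta q\,Q(v)Z,\\
(W,v)|_{t=0}=(W_0,v_0):=(\Theta w_0,\,u_0/(q\bar\nu)),
\end{cases}
\end{equation}
with \eqref{bc} for $v$. From now on $t$ is the rescaled time. With the effective flux $f=\dv v-g$, the first equation reads $W_t+qv\cdot\nabla W=1+Wf$.

We shall take $\gamma_*=1+\eta^{-2}$ and $\eta_*=\eta^2$ for a small $\eta>0$. The hypotheses of Theorem \ref{main} then give
\begin{equation}\label{small}
q\le\eta^2,\qquad\Theta^{-1/2}+\|\jx v_0\|_{H^3}\le\eta^2.
\end{equation}

The proof uses constants $\sigma,\kappa_*,\Lambda,\eta,\lambda$, chosen in this order, with $\sigma\le1\le\Lambda$. The letter $C_0$ denotes constants that depend only on $\Omega,m,M$. The letter $C$ may also depend on $\ba,K,\Lambda$. Neither depends on $T,q,\delta,\Theta,\eta$ or $\lambda$. We always take $\eta$ so small that $\eta\le\sigma$, $q\Lambda\le\sigma$ and $mq\le s$.

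\subsection{Linearization}\label{s32}

Let
\[
\theta(t)=\frac1{\Theta+t}\le\jt^{-1},\qquad R(t)=R_0(1+t/\Theta)^{1/m},\qquad\text{so that}\quad R'=\frac{\theta R}m.
\]
Let $\bv\in H^1(0,T;V_*)$ with $\nabla\bv\in L^1(0,T;L^\infty)$. Until \S\ref{s36}, $X(t,y)$ denotes the flow of $q\bv$. Set
\[
c(t)=X\big(\max(t-1,0),0\big)\ \text{ in case (C)},\qquad c(t)=0\ \text{ in case (E)}.
\]
At time $t$ the shells and their norms are formed with $R(t)$ and $c(t)$. The time delay in $c$ is needed for convexity in \S\ref{s34}. We write $\ell(t,x)=R(t)+|x-c(t)|$, which is comparable to $2^jR(t)$ on $S_j$.

\begin{defn}
Let $\bv$ be as above with $\bv(0)=v_0$, and let $\bff$ be a scalar function. In case (E) let $\bv$ be odd and $\bff$ even. The pair $(\bv,\bff)$ is \emph{admissible} on $[0,T]$ if
\begin{gather}
\N(\bv)^2:=\int_0^T\big(\jt^{-1/8}\|\nabla\bv\|_*^2+\jt^{15/8}\|\nabla\bv_t\|_*^2\big)dt\le\eta^2,\label{A1}\\
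\int_0^Te^{-\lambda t}\|\nabla^2\bff\|_*\,dt\le1,\label{A2}
\end{gather}
and if there is a function $b(t)\ge0$ such that, for almost every $t$ and all $j$,
\begin{gather}
\{\nabla\bv\}_j\le\Lambda\theta\,2^{-3j/2}+b\,2^{-sj},\qquad
\{\bff\}_j\le\sigma\theta\,2^{-3j/2}+b\,2^{-sj},\label{A3}\\
\int_0^T\jt^{9/8}b^2\,dt\le\eta^2.\label{A4}
\end{gather}
It is \emph{strictly admissible} if the right-hand sides of \eqref{A1}, \eqref{A2} and \eqref{A4} can be halved.
\end{defn}

Given an admissible pair, we solve in turn
\begin{equation}\label{lin}
\begin{cases}
W_t+q\bv\cdot\nabla W=1+W\bff,&W(0)=W_0,\\
av_t+Lv=F_1+F_2,&v(0)=v_0.
\end{cases}
\end{equation}
Here $v$ satisfies \eqref{bc}, the functions $g,Z,a$ are given by \eqref{gZa}, and
\[
F_1=-\nabla g-\delta q\,Q(\bv)Z,\qquad F_2=-qa\,\bv\cdot\nabla\bv.
\]
We define $\mathcal T(\bv,\bff)=(v,f)$ with $f=\dv v-g$. A fixed point of $\mathcal T$ solves \eqref{ref}.

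We record some consequences of admissibility. Put
\[
\bar d_0=\|\nabla\bv\|_*,\qquad\bar d_1=\|\nabla\bv_t\|_*,\qquad\Gamma=\Lambda\theta+b,\qquad\Upsilon=\bar d_0^{2/3}\Gamma^{1/3}.
\]
Since $(\jt^{7/8}\bar d_0^2)'\le2\jt^{-1/8}\bar d_0^2+\jt^{15/8}\bar d_1^2$, we have
\begin{equation}\label{c1}
\jt^{7/8}\bar d_0^2\le C\eta^2,\qquad\int_0^Tb\,dt\le3\eta,\qquad\int_0^T\jt^{3/4}\Gamma^2dt\le C.
\end{equation}
The Gagliardo--Nirenberg and H\"older inequalities give
\begin{equation}\label{c2}
\|\bv\|_\infty+\|\nabla\bv\|_3\le C\Upsilon,\qquad\int_0^T\Upsilon^2dt\le C\eta^{4/3}.
\end{equation}
Hence, in case (C) and for small $\eta$, $|X(t,0)-X(\tau,0)|\le|t-\tau|^{1/2}$. In particular $|c(t)-X(t,0)|\le1$ and $|c(t)|\le t^{1/2}$. In both cases it follows that
\begin{equation}\label{c3}
\jx\le C\jt^{1/2}\ell,\qquad2^j\le C\jt^{1/2}\jx\quad\text{on }S_j.
\end{equation}

\subsection{A priori estimates independent of time}\label{s33}

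In this subsection $(\bv,\bff)$ is admissible on $[0,T]$.

\medskip
{\it 3.3.1. The estimates for $W$ and $Z$.}

The first equation in \eqref{lin} has a unique positive solution, given by integration along $X$. It satisfies
\begin{gather}
\xi:=\partial_t\log W=g+\bff-q\bv\cdot Z,\label{xi}\\
\partial_tZ_i+q\bv\cdot\nabla Z_i+q\,\partial_i\bv\cdot Z+gZ_i=\partial_i\bff.\label{Zeq}
\end{gather}

\begin{lem}\label{dens}
There is $\sigma_0=\sigma_0(\Omega,m,M)>0$ such that, for $\sigma\le\sigma_0$ and small $\eta$,
\begin{gather}
\Big|\frac{W(t,X(t,y))}{W_0(y)+t}-1\Big|\le C_0\sigma,\qquad C_0^{-1}\le\frac W{\Theta\ell^m}\le C_0,\label{W1}\\
[Z]_j\le C_0,\qquad\{g\}_j\le C_0\theta\,8^{-j},\label{W2}\\
\zeta(t):=\|\nabla Z(t)\|_*\le Ce^{Ct}+C\int_0^te^{C(t-\tau)}\|\nabla^2\bff(\tau)\|_*\,d\tau.\label{W3}
\end{gather}
\end{lem}

\begin{proof}
{\bf Step 1. Particle paths.} By \eqref{A3} and $q\Lambda\le\sigma$,
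\begin{equation}\label{pt}
q|\nabla\bv|+|\bff|\le C_0\sigma\theta(R/\ell)^{3/2}+2b.
\end{equation}
Fix $y$. Let $r(t)=|X(t,y)-X(t,0)|$ in case (C) and $r(t)=|X(t,y)|$ in case (E). We claim that
\[
|r'|\le C_0\theta R+C_0b(R+r).
\]
In case (C), integrate \eqref{pt} along the segment joining the two particles. In case (E), write $2\bv(x)=\bv(x)-\bv(-x)$ and integrate along a half circle if $|x|\ge R_0$, or along a path of bounded length otherwise.

Thus $|(R+r)'|\le C_0R'+C_0b(R+r)$. We apply Gronwall's inequality forward and backward in time and use \eqref{c1}. This shows that $R(t)+r(t)$, and hence $\ell(t,X(t,y))$, is comparable to
\[
\ell_y(t):=R(t)+|y|,
\]
with constants of type $C_0$. Along the path, \eqref{pt} therefore gives
\begin{equation}\label{pt2}
q|\nabla\bv|+|\bff|\le C_0\sigma\,\ell_y'/\ell_y+2b.
\end{equation}

{\bf Step 2. The bounds on $W$.} By \eqref{w0}, $W_*(t):=W_0(y)+t$ is comparable to $\Theta\ell_y(t)^m$. Along the path, \eqref{pt2} and $\eta\le\sigma$ give $\int_0^tW_*|\bff|\,d\tau\le C_0\sigma W_*(t)$. Also $W-W_*=\int_0^tW\bff\,d\tau$. Hence
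\[
|W(t)/W_*(t)-1|\le C_0\sigma\sup_{\tau\le t}W(\tau)/W_*(\tau).
\]
For small $\sigma$ the supremum is at most $2$, and \eqref{W1} follows.

{\bf Step 3. The shell norms of $Z$.} Along the path, \eqref{Zeq} yields
\[
|Z(t)|\le\Pi(0,t)|Z(0)|+\int_0^t\Pi(\tau,t)|\nabla\bff(\tau)|\,d\tau,\qquad
\Pi(\tau,t)=\exp\int_\tau^t(q|\nabla\bv|-g).
\]
Let $J(\tau,t)$ be the Jacobian of the flow from time $\tau$ to time $t$. By \eqref{xi}, $\exp(-\int_\tau^tg)=\frac{W(\tau)}{W(t)}\exp\int_\tau^t\bff$. Using \eqref{W1}, \eqref{pt2} and $m\ge3$, we find for small $\sigma$ that
\[
\Pi J^{1/3}\le\frac{W(\tau)}{W(t)}\exp\int_\tau^t\big(|\bff|+2q|\nabla\bv|\big)
\le C_0\Big(\frac{\ell_y(\tau)}{\ell_y(t)}\Big)^2.
\]
Write $r_i(\tau)=2^iR(\tau)$. Suppose a particle lies in $S_i$ at time $\tau$ and in $S_j$ at time $t$. Then $\ell_y(\tau)$ is comparable to $r_i(\tau)$, and $\ell_y(t)$ to $r_j(t)$. In particular $r_i(\tau)\le C_0r_j(t)$. Let $\sum'$ denote the sum over the indices $i$ with this property.

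A change of variables multiplies the $L^{3,1}$ norm by at most $\sup J^{1/3}$. So Minkowski's inequality gives
\[
[Z(t)]_j\le C_0{\sum_i}'\Big(\frac{r_i(0)}{r_j(t)}\Big)^2[Z(0)]_i
+C_0\int_0^t{\sum_i}'\Big(\frac{r_i(\tau)}{r_j(t)}\Big)^2[\nabla\bff(\tau)]_i\,d\tau.
\]
By \eqref{w0}, $[Z(0)]_i\le C_0$. Inserting \eqref{A3} and summing the geometric series, we obtain
\[
[Z(t)]_j\le C_0+C_0\int_0^t\Big(\sigma\theta(\tau)\Big(\frac{R(\tau)}{R(t)}\Big)^{3/2}+b(\tau)\Big)d\tau\le C_0,
\]
because $\theta=mR'/R$. The bound on $\{g\}_j$ follows from \eqref{W1} and $\nabla g=-gZ$.

{\bf Step 4. The gradient of $Z$.} By \eqref{H2}, $\|\nabla(\phi z)\|_*\le C\sup_j\{\phi\}_j\|\nabla z\|_*$ for $z\in D^1$. So \eqref{Zeq} is a linear transport equation in $\{z\in D^1:\|\nabla z\|_*<\infty\}$, whose zero-order coefficients are multipliers of norm at most $C\Gamma$. Moreover $\bv$ is tangential and $|\bv\cdot\nabla\psi|\le C\Upsilon\psi$. The usual transport estimate gives
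\[
\zeta'\le C(\Gamma+\Upsilon)\zeta+\|\nabla^2\bff\|_*.
\]
Since $\zeta(0)\le C$ by \eqref{w0}, we obtain \eqref{W3} from \eqref{c1} and \eqref{c2}.
\end{proof}

By \eqref{W1} and \eqref{W2} we have $a\le C$, and \eqref{H2} applies with $B=Z$. It also applies with $B=\nabla^2\bv$, $\nabla\bff$ and $\nabla g$, at the price of a factor $\Gamma$. We use this repeatedly. Since $mq\le s$, we also have
\begin{equation}\label{alow}
a^{-1}\le C_T\jx^s\qquad\text{on }[0,T].
\end{equation}

\medskip
{\it 3.3.2. The energy estimates for $v$.}

Put $e_0=\|\sqrt a\,v\|_*$, $e_1=\|\sqrt a\,v_t\|_*$, $d_0=\|\nabla v\|_*$ and $d_1=\|\nabla v_t\|_*$.

\begin{lem}\label{energy}
For small $\eta$, the second equation in \eqref{lin} has a unique solution $v\in H^1(0,T;V_*)$ with $e_0,e_1\in L^\infty(0,T)$. It satisfies
\begin{equation}\label{En}
\jt^{-1/8}e_0^2+\jt^{7/8}d_0^2+\jt^{15/8}e_1^2+\N(v)^2\le C\eta^4.
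\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1. The source terms.} Let $h_0=\|g\|_*+q\bar d_0$ and $h_1=\Gamma h_0+q\bar d_1$. By \eqref{W1}, \eqref{c3}, $m\ge3$ and $s\le\frac1{32}$,
\[
\|g\|_*^2\le C\theta^2R^{3+2s}\jt^s\le C\Theta^{-1}\jt^{-1+2s}\le C\eta^4\jt^{-15/16}.
\]
We also have $\jt^{15/8}\Gamma^2h_0^2\le C\jt^{-1/8}h_0^2+2(\jt b^2)(\jt^{7/8}h_0^2)$. With \eqref{small}, \eqref{A1}, \eqref{A4} and \eqref{c1}, this gives
\begin{equation}\label{hh}
\jt^{7/8}h_0^2+\int_0^T\big(\jt^{-1/8}h_0^2+\jt^{15/8}h_1^2\big)dt\le C\eta^4.
\end{equation}
We claim that, for $z\in V_*$,
\begin{gather}
|\langle F_1,\psi z\rangle|\le Ch_0\|\nabla z\|_*,\qquad
|\langle\partial_tF_1,\psi z\rangle|\le Ch_1\|\nabla z\|_*,\label{F1}\\
\|a^{-1/2}F_2\|_*\le C\Upsilon h_0,\qquad\|a^{-1/2}\partial_tF_2\|_*\le C\Upsilon h_1.\label{F2}
\end{gather}
The first bound in \eqref{F1} follows by integrating $\nabla g$ by parts and using Lemma \ref{hardy}. For the second, put $Y=Q(\bv)\psi z$. Then
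\[
\langle\partial_tF_1,\psi z\rangle=\int g_t\dv(\psi z)-\delta q\int Q(\bv_t)Z\cdot\psi z-\delta q\int Z_t\cdot Y.
\]
By \eqref{xi}, $\|g_t\|_*\le C\Gamma\|g\|_*+Cq\Gamma\|Z\bv\|_*\le C\Gamma h_0$. The middle term is at most $Cq\bar d_1\|\nabla z\|_*$.

In the last term we insert \eqref{Zeq} and integrate $\bv\cdot\nabla Z$ by parts. There is no boundary term, because $\bv\cdot n=0$. We get
\begin{align*}
\Big|\int Z_t\cdot Y\Big|
&\le C\int\big(|\nabla\bv||Z|+|\nabla g|+|\nabla\bff|\big)|\nabla\bv|\,\psi|z|\\
&\quad+C\int|Z||\bv|\big(|\nabla^2\bv|\,\psi|z|+|\nabla\bv||\nabla(\psi z)|\big)
\le C\Gamma\bar d_0\|\nabla z\|_*.
\end{align*}
Here \eqref{H2} was applied to $Zz$, $z\nabla g$, $z\nabla\bff$, $\bv\nabla^2\bv$ and $Z\bv$. This proves \eqref{F1}.

The first bound in \eqref{F2} follows from \eqref{c2}. For the second we use $|a_t|\le qa|\xi|$ and
\begin{gather*}
\|\xi\,\bv\cdot\nabla\bv\|_*\le C\Gamma\Upsilon\big(\bar d_0+\|Z\bv\|_*\big)\le C\Gamma\Upsilon\bar d_0,\\
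\|\bv_t\cdot\nabla\bv\|_*+\|\bv\cdot\nabla\bv_t\|_*\le\|\jx^s\bv_t\|_6\|\nabla\bv\|_3+\|\bv\|_\infty\bar d_1\le C\Upsilon\bar d_1.
\end{gather*}
In the same way,
\begin{equation}\label{at}
\Big|\int a_t\psi|z|^2\Big|\le Cq\Gamma\|\sqrt a\,z\|_*^2+C\Upsilon\|\sqrt a\,z\|_*\|\nabla z\|_*.
\end{equation}

{\bf Step 2. The estimates.} On $[0,T]$ the function $a$ is comparable to a fixed power of $\jx$. So the space $\{z\in V_*:\|\sqrt a\,z\|_*<\infty\}$ does not depend on $t$. We use Galerkin's method in this space, with test functions $\psi z$ and with $v_0$ a multiple of the first basis vector. The computations below are made for the approximations, and the resulting bounds pass to the limit.

Since $v_0$ satisfies \eqref{bc}, we have $e_1(0)\le\|a^{-1/2}(F_1+F_2-Lv_0)\|_*$ at $t=0$. By \eqref{w0} and \eqref{small}, $e_0(0)+d_0(0)+e_1(0)\le C\eta^2$.

Test the equation with $\psi v$, and its time derivative with $\psi v_t$. By Lemma \ref{coer} and \eqref{F1}--\eqref{at}, and since $q$ is small,
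\begin{equation}\label{ode}
\frac d{dt}e_l^2+c_1d_l^2\le\Big(\frac1{8\jt}+C(b+\Upsilon^2)\Big)e_l^2+Ch_l^2,\qquad l=0,1.
\end{equation}
Testing the undifferentiated equation with $\psi v_t$ gives
\begin{equation}\label{mid}
e_1^2\le C(d_0+h_0)d_1+C\Upsilon^2h_0^2.
\end{equation}
Multiply \eqref{ode} with $l=0$ by $\jt^{-1/8}$. Since $\int_0^T(b+\Upsilon^2)dt\le C$, Gronwall's inequality and \eqref{hh} yield
\[
\jt^{-1/8}e_0^2+\int_0^T\jt^{-1/8}d_0^2\,dt\le C\eta^4.
\]
Next multiply \eqref{ode} with $l=1$ by $\jt^{15/8}$. This produces the term $2\jt^{7/8}e_1^2$. By \eqref{mid} it is at most
\[
\frac{c_1}2\jt^{15/8}d_1^2+C\jt^{-1/8}(d_0^2+h_0^2)+C\Upsilon^2\jt^{7/8}h_0^2.
\]
Gronwall's inequality now gives the bounds on $e_1$ and $\N(v)$. The bound on $d_0$ follows as in \eqref{c1}. Uniqueness follows from \eqref{ode} with $l=0$, applied to the difference of two solutions.
\end{proof}

By uniqueness, $W$ is even and $v$ is odd in case (E).

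\medskip
{\it 3.3.3. The shell estimates for $v$ and $f$.}

\begin{prop}\label{improve}
Let $\sigma\le\sigma_0$. There is $\kappa_*=\kappa_*(\Omega,m,M,\sigma)>0$ such that, under \eqref{Kcond}, one can choose $\Lambda,\eta,\lambda$ independently of $T$ with the following property. For every admissible $(\bv,\bff)$, the pair $(v,f)=\mathcal T(\bv,\bff)$ satisfies \eqref{A1}--\eqref{A4} strictly, the shells being those of $\bv$. Moreover,
\begin{equation}\label{vreg}
\sup_{[0,T]}\zeta<\infty,\qquad v\in L^2(0,T;H^3),\qquad v_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{En}, $\N(v)^2\le\eta^2/2$ for small $\eta$.

{\bf Step 1. Inertia.} Let $I=av_t-F_2$ and $p(t)=\sup_j2^{sj}[I]_j$. By \eqref{c3}, interpolation and \eqref{H1},
\[
p^2\le C\jt^s\|I\|_*\|\jx^sI\|_6,
\]
and the same inequality holds for each of the two terms of $I$ separately. Hence
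\[
p^2\le C\jt^s\big(e_1d_1+q^2(\Upsilon\bar d_0)(\Gamma\bar d_0)\big)=C\jt^s\big(e_1d_1+q^2\bar d_0^{8/3}\Gamma^{4/3}\big).
\]
By \eqref{En} and the Cauchy--Schwarz inequality,
\[
\int_0^T\jt^{9/8+s}e_1d_1\,dt\le C\eta^2\int_0^T\jt^{-3/4+s}\,\jt^{15/16}d_1\,dt\le C\eta^4.
\]
By \eqref{c1}, $\bar d_0^{8/3}\le C\jt^{-7/6}\le C\jt^{-9/8-s}$ and $\int_0^T\Gamma^{4/3}dt\le C$. Therefore
\begin{equation}\label{pp}
\int_0^T\jt^{9/8}p^2\,dt\le C\eta^4.
\end{equation}

{\bf Step 2. The shell norms.} Let $v_g$ be as in Lemma \ref{flux}. By \eqref{W2} and Lemmas \ref{shell} and \ref{flux},
\[
\{\nabla v_g\}_j\le C_1\theta\,4^{-j},\qquad\{\dv v_g-g\}_j\le C_0\kappa_*\theta\,4^{-j},
\]
where $C_1$ does not depend on $\Lambda$. We choose $\kappa_*$ so that $C_0\kappa_*\le\sigma/2$ here, and we set $\Lambda=C_1+1$.

The field $v-v_g\in V$ solves $L(v-v_g)=G:=-I-\delta qQ(\bv)Z$. By \eqref{A3} and \eqref{W2},
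\[
[G]_j\le Cq\theta\,2^{-3j/2}+(Cqb+p)\,2^{-sj}.
\]
For $0<r<2$ we have $\sum_i\min(1,4^{i-j})2^{-ri}\le C_r2^{-rj}$. So Lemma \ref{shell} gives
\[
\{\nabla(v-v_g)\}_j+\{\dv(v-v_g)\}_j\le Cq\theta\,2^{-3j/2}+b'\,2^{-sj},\qquad b'=C(qb+p).
\]
For small $\eta$ we have $Cq\le\sigma/2$ here, so $(v,f)$ satisfies \eqref{A3} with $b'$ in place of $b$. By \eqref{pp}, $\int_0^T\jt^{9/8}b'^2dt\le C\eta^4\le\eta^2/2$. This fixes $\eta$.

{\bf Step 3. The highest derivatives.} Note that $\|g\|_3\le C\theta R\le C$. Lemma \ref{hardy} and \eqref{c2} give
\begin{align*}
\|av_t\|_*+\|\nabla(av_t)\|_*&\le C(e_1+d_1),\\
\|\nabla g\|_*+\|\nabla^2g\|_*&\le C(1+\Gamma)\zeta,\\
\|Q(\bv)Z\|_*+\|\nabla(Q(\bv)Z)\|_*&\le C(\Upsilon+\Gamma)\zeta,\\
\|F_2\|_*+\|\nabla F_2\|_*&\le C(\Upsilon+\Gamma)\bar d_0.
\end{align*}
By \eqref{H3est} and \eqref{En},
\begin{equation}\label{top}
\|\nabla^2v\|_*+\|\nabla^3v\|_*+\|\nabla^2f\|_*\le p_1(1+\zeta),\qquad p_1=C(1+b+\Upsilon+d_1).
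\end{equation}
The functions $b,\Upsilon,d_1$ have $L^2(0,T)$ norm at most $C$. Hence $\int_\tau^Te^{-\lambda'(t-\tau)}p_1\,dt\le C/\sqrt{\lambda'}$ for $\lambda'\ge1$. By \eqref{W3}, Fubini's theorem and \eqref{A2},
\[
\int_0^Te^{-\lambda t}\|\nabla^2f\|_*\,dt\le\frac C{\sqrt{\lambda-C}}\Big(1+\int_0^Te^{-\lambda\tau}\|\nabla^2\bff\|_*\,d\tau\Big)\le\frac12
\]
if $\lambda$ is large. Finally, \eqref{vreg} follows from \eqref{W3}, \eqref{alow}, \eqref{En} and \eqref{top}.
\end{proof}

\subsection{Construction of the nonlinear solution}\label{s34}

An admissible fixed point of $\mathcal T$ is strictly admissible, by Proposition \ref{improve}. Through \eqref{change} it gives a strong solution with the regularity \eqref{reg}. Indeed, \eqref{vreg} gives the claims on $u$. The function $W$ is continuous, since $\log W\in L^\infty(0,T;H^2_\loc)$ and $\xi\in L^2(0,T;L^2_\loc)$. Also
\[
|\nabla a^{-1}|\le Ca^{-1}|Z|,\qquad|\nabla^2a^{-1}|\le Ca^{-1}(|\nabla Z|+|Z|^2),
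\]
so $\nabla\rho^{\delta-1}\in L^\infty(0,T;D^1)$ by \eqref{alow} and Lemma \ref{hardy}.

\begin{lem}\label{extend}
There is an admissible fixed point on some interval $[0,T]$ with $T>0$. Every admissible fixed point on an interval $[0,T']$ extends to one on a longer interval.
\end{lem}

\begin{proof}
We treat both statements together, with $T'=0$ for the first. Let $T'<T\le T'+1$. Let $\mathcal K$ be the set of admissible pairs on $[0,T]$ that agree with the given fixed point $(v',f')$ on $[0,T']$.

{\bf Step 1. The set $\mathcal K$.} Because of the time delay, all elements of $\mathcal K$ have the same center $c(t)$ on $[0,T]$. Hence $\mathcal K$ is convex. It is bounded in the separable Hilbert space
\[
\mathcal H=H^1(0,T;V_*)\times L^2\big((0,T)\times\Omega;e^{-|x|}dx\,dt\big).
\]
It is closed in $\mathcal H$, by lower semicontinuity of the norms and Fatou's lemma applied to the smallest possible $b$.

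It is not empty if $T-T'$ is small. For $T'=0$ it contains the constant pair $(v_0,0)$. For $T'>0$, extend $(v',f')$ by even reflection about $T'$. The shells at times $t$ and $2T'-t$ have comparable radii, and their centers are a bounded distance apart. So \eqref{A3} holds on $[T',T]$ with some square integrable $b$. The integrals over $[T',T]$ in \eqref{A1}, \eqref{A2} and \eqref{A4} tend to zero as $T\downarrow T'$. Since $(v',f')$ is strictly admissible, the extension is admissible.

{\bf Step 2. The map $\mathcal T$.} The linear problems \eqref{lin} are uniquely solvable forward in time. So $\mathcal T(\bv,\bff)$ agrees with $(v',f')$ on $[0,T']$, and therefore has the same shells as $\bv$. By Proposition \ref{improve}, $\mathcal T(\mathcal K)\subset\mathcal K$.

Let $(\bv_n,\bff_n)\rightharpoonup(\bv,\bff)$ in $\mathcal K$. The fields $\nabla^2\bv_n$ are bounded in $L^2(0,T;L^3_\loc)$. The functions $\log W_n$ are bounded in $L^\infty(0,T;H^2_\loc)\cap H^1(0,T;L^2_\loc)$. By the Aubin--Lions lemma \cite{Simon}, along a subsequence $\bv_n\to\bv$ in $L^2(0,T;H^1_\loc)$ and $\log W_n$ converges in $C([0,T];H^1_\loc)$.

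These convergences and \eqref{En} allow us to pass to the limit in \eqref{lin}. By uniqueness for the linear problems, $\mathcal T(\bv_n,\bff_n)\rightharpoonup\mathcal T(\bv,\bff)$. Thus $\mathcal T$ is continuous on the weakly compact, weakly metrizable, convex set $\mathcal K$. The Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\subsection{Uniqueness}\label{s35}

\begin{lem}\label{unique}
Let $(W_2,v_2)$ come from an admissible fixed point on $[0,T]$. Let $(W_1,v_1)$ correspond through \eqref{change} to any strong solution with the same data. Then the two coincide on $[0,T]$.
\end{lem}

\begin{proof}
In this proof constants may depend on both solutions, and $p(t)$ denotes various functions in $L^2(0,T)$. Put $z=v_1-v_2$, $\phi=\log(W_1/W_2)$ and $E=\|\nabla z\|_2+\|\nabla\phi\|_2$.

The field $v_1$ is bounded, and $\nabla v_1\in L^2(0,T;L^\infty)$. So the continuity equation shows that $W_1$, like $W_2$, is comparable to $\jx^m$. Consequently $a_1$ and $a_2$ are comparable, and
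\[
|a_1-a_2|\le Ca_1|\phi|,\qquad|g_1-g_2|\le Cg_1|\phi|,\qquad a_1^{-1/2}g_1\le C.
\]
Definition \ref{def} gives $a_1^{-1/2}Z_1\in L^\infty(0,T;L^6)$. By \eqref{A3} and \eqref{alow}, $a_1^{-1/2}\nabla v_2\in L^2(0,T;L^\infty)$.

The function $\phi$ vanishes at $t=0$ and satisfies
\[
\phi_t+qv_1\cdot\nabla\phi=\dv z-qz\cdot Z_2.
\]
Since $Z_2\in L^\infty(0,T;D^1)$, the right-hand side has $D^1$ norm at most $C\|\nabla z\|_{H^1}$. Thus $\phi\in L^\infty(0,T;D^1)$ and
\begin{equation}\label{u1}
\frac d{dt}\|\nabla\phi\|_2^2\le pE^2+C\|\nabla z\|_{H^1}E.
\end{equation}
The field $z$ satisfies \eqref{bc} and $a_1z_t+Lz=\mathcal G$, where
\begin{align*}
\mathcal G={}&-(a_1-a_2)(\partial_tv_2+qv_2\cdot\nabla v_2)-qa_1(v_1\cdot\nabla z+z\cdot\nabla v_2)\\
&+g_1\nabla\phi+(g_1-g_2)Z_2-\delta q\big(Q(z)Z_1+Q(v_2)\nabla\phi\big).
\end{align*}
We have $\partial_tv_2+qv_2\cdot\nabla v_2\in L^2(0,T;L^3)$. H\"older's inequality and Lemma \ref{hardy} with $s=0$ give
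\[
\|a_1^{-1/2}\mathcal G\|_2\le pE+C\|\nabla z\|_3\le pE+CE^{1/2}\|\nabla z\|_{H^1}^{1/2}.
\]
By \eqref{H2est} and Young's inequality, $\|\nabla z\|_{H^1}\le C\|\sqrt{a_1}\,z_t\|_2+pE$. Now test the equation for $z$ with $z_t$, add \eqref{u1}, and absorb the terms containing $\|\sqrt{a_1}\,z_t\|_2$. This gives
\[
\frac d{dt}\big(\B(z,z)+\|\nabla\phi\|_2^2\big)\le(1+p^2)E^2.
\]
Since $\B(z,z)$ is comparable to $\|\nabla z\|_2^2$, Gronwall's inequality shows that $z=0$ and $\phi=0$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{s36}

Choose $\sigma\le\sigma_0$ so that $C_0\sigma\le\varepsilon$ in \eqref{W1}. Take $\kappa_*,\Lambda,\eta,\lambda$ from Proposition \ref{improve}, and set $\gamma_*=1+\eta^{-2}$ and $\eta_*=\eta^2$.

Let $T^*$ be the supremum of the times $T$ for which an admissible fixed point on $[0,T]$ exists. By Lemma \ref{extend}, $T^*>0$. By Lemma \ref{unique}, these fixed points agree on their common intervals. Suppose that $T^*<\infty$. By monotone convergence they define an admissible pair on $[0,T^*]$, and this pair is a fixed point. Lemma \ref{extend} extends it beyond $T^*$, which is a contradiction. Hence $T^*=\infty$.

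As noted in \S\ref{s34}, \eqref{change} now gives a global strong solution satisfying \eqref{reg}. It is unique by Lemma \ref{unique}. In the original time variable,
\[
\rho^{\delta-\gamma}=\varrho^{\delta-\gamma}\frac W\Theta,\qquad
\varrho^{\delta-\gamma}\,\frac{W_0+\bar\nu t}\Theta=\rho_0^{\delta-\gamma}+\frac{A\gamma}{2\alpha+\beta}\,t.
\]
So \eqref{W1} is \eqref{law}. The first bound in \eqref{A3} gives
\[
\|\nabla u(t)\|_\infty\le\frac{q\Lambda}{t_0+t}+q\bar\nu\,b(\bar\nu t).
\]
Since $q\le2/\gamma$ and $\int_0^\infty b\le3\eta$, this is \eqref{strain}. The decay of $\|\nabla u\|_2$ follows from \eqref{En}. \qed

\end{document}
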